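\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ee}{{\bf e}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\title[A reflection and the universal Kummer variety]
{Equations for the universal Kummer variety from one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen showed that every relation among the Heisenberg invariant quartics
in $2^g$ variables yields equations for the universal Kummer varieties in
dimensions $g$ and $g+1$, and for the moduli space in dimension $g+1$.
We deduce these three results directly from the series defining the second
order theta functions, by means of one reflection of the summation indices and
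the chain rule.
\end{abstract}

\maketitle

\section*{Introduction}

The five Heisenberg invariant quartics in four variables satisfy one relation,
which defines the Igusa quartic in $\PP^4$. A general tangent hyperplane cuts
this threefold in a Kummer surface. Accordingly, one can write down the equation
of a Kummer surface by differentiating Igusa's relation.

Van Geemen \cite{vG} discovered that this procedure works in every dimension.
Let $R$ be a homogeneous relation of degree $d$ among the Heisenberg invariant
quartics in $2^g$ variables. He proved that the gradient of $R$ gives a
Heisenberg invariant equation of bidegree $(4(d-1),4)$ for the universal Kummer
variety in dimension $g$, as well as a non-invariant one in dimension $g+1$.
Moreover, $R$ itself gives an equation of degree $4d$ for the moduli space in
dimension $g+1$. These statements are Propositions \ref{inv}, \ref{noninv} and
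\ref{moduli} below. We prove them for all $g$, all $d$ and all period matrices.

Our proof rests on a symmetry. Let $\Theta(z)$ be the vector of second order
theta functions. Differentiate an invariant quartic at the point $\Theta(z)$ in
the direction $\Theta(z+2w)$. The result is symmetric in $z$ and $w$ (Proposition
\ref{sym}). Indeed, it is a series over quadruples of integer vectors on which
only the differences are constrained, and subtracting half of their sum from all
four vectors interchanges $z$ and $w$. Taking $w=0$ gives the invariant
equations. Taking for $w$ a point of order four gives the non-invariant ones, and
then $z=0$ gives the equations for the moduli space.

The argument in \cite{vG} splits the quartics and the theta functions of order
eight into Heisenberg eigenspaces and chooses bases of these. It takes the
matrices of two multiplication maps from \cite[Proposition 4]{vG88}, where they
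are derived from Riemann's theta formula. The first matrix leads to a singularity
criterion for invariant quartics. The second involves theta constants with other
characteristics, which are eliminated by a further computation. Here the symmetry
does the work of all these steps. We need no spaces of sections, no
representation theory and no theta functions other than the $\Theta[\sigma]$,
and we quote no theta identity.

The construction of the equations is van Geemen's, and so is the use of the chain
rule, of Euler's relation and of the point of order four. The symmetry is a
special case of Riemann's quartic formula, and proving such formulas by an
orthogonal change of indices goes back to Jacobi and Riemann, see
\cite[\S 21.22]{WW}, \cite[I.5, II.6]{M} and \cite[Chapter II]{FSM}. What we add
is the observation that this special case can be proved term by term and that it
suffices for all three results. A different way to obtain equations for the
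universal Kummer variety, by Fourier-Jacobi expansion of theta relations in one
dimension higher, can be found in \cite{RSSS} and \cite{DPSM}.

\section{Basics}

\subsection{Theta functions}
Let $\cH_g$ be the Siegel upper half space. We use row vectors and we abbreviate
$\ee(t):=\exp(2\pi it)$ and $\tau[m]:=m\tau\,{}^tm$. For $\tau\in\cH_g$,
$z\in\CC^g$ and $\sigma\in(\ZZ/2\ZZ)^g$, the second order theta function is the
absolutely convergent series
\begin{equation}\label{series}
\Theta[\sigma](\tau,z)\,:=\,
\sum_{m\in\ZZ^g,\;m\equiv\sigma\bmod 2}
\ee\big(\tfrac14\tau[m]+m\,{}^tz\big)~.
\end{equation}
(This is $\theta[{}^\sigma_0](2\tau,2z)$, written with $m=2n+\sigma$.) We collect
these functions in a vector $\Theta_\tau(z)\in\CC^{2^g}$, denoted by $\Theta(z)$
when $\tau$ is fixed. The substitution $m\mapsto -m$ shows that
$\Theta(-z)=\Theta(z)$.

\subsection{The universal Kummer variety}
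The points $(\Theta_\tau(0),\Theta_\tau(z))$ of
$\PP^{2^g-1}\times\PP^{2^g-1}$ have as their Zariski closure the universal Kummer
variety $\cK_g$. So a bihomogeneous polynomial $F(u,x)$ is an equation for
$\cK_g$ when
$$
F(\Theta_\tau(0),\Theta_\tau(z))\,=\,0\qquad
\mbox{for all }\tau\in\cH_g,\;z\in\CC^g~.
$$
By an equation for the moduli space in dimension $g$ we mean a homogeneous
polynomial which vanishes at $\Theta_\tau(0)$ for all $\tau\in\cH_g$.

\subsection{The invariant quartics and their polars}\label{quartics}
The Heisenberg group acts on the variables $x_\sigma$ through the sign changes
$x_\sigma\mapsto(-1)^{\sigma{}^t\gamma}x_\sigma$ and the translations
$x_\sigma\mapsto x_{\sigma+\gamma}$, with $\gamma\in(\ZZ/2\ZZ)^g$. Let
$T\subset(\ZZ/2\ZZ)^g$ be a subgroup of order at most four, generated by $\alpha$
and $\beta$ (which may be zero or equal). Summing over $\rho\in(\ZZ/2\ZZ)^g$, we
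put
$$
P_T(x;\xi)\,:=\,\sum_\rho
\xi_\rho\,x_{\rho+\alpha}\,x_{\rho+\beta}\,x_{\rho+\alpha+\beta}~,
\qquad P_T(x)\,:=\,P_T(x;x)~.
$$
These polynomials depend only on $T$. The quartic $P_T(x)$ is fixed by the
translations. It is also fixed by the sign changes, because the four indices in
each monomial add up to zero. The $P_T(x)$ are the standard basis of the
invariant quartics, normalized as in \cite[Section 2.3]{vG}.

We write $P(x)$ and $P(x;\xi)$ for the vectors with components $P_T(x)$ and
$P_T(x;\xi)$. Then
\begin{equation}\label{polar}
\frac{d}{dt}\,P(x+t\xi)_{|t=0}\,=\,4P(x;\xi)~.
\end{equation}
In fact, the product rule gives four sums for each $T$, and shifting $\rho$ by
$0,\alpha,\beta,\alpha+\beta$ respectively turns each of them into $P_T(x;\xi)$.

\section{The reflection}

\subsection{Proposition}\label{sym}
For every $\tau\in\cH_g$, every subgroup $T$ as above and all $z,w\in\CC^g$,
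$$
P_T\big(\Theta(z);\Theta(z+2w)\big)\,=\,P_T\big(\Theta(w);\Theta(w+2z)\big)~.
$$

\begin{proof}
Let $M$ be the set of quadruples $m=(m_0,m_1,m_2,m_3)$ of vectors in $\ZZ^g$ with
$$
m_1-m_0\equiv\alpha,\qquad m_2-m_0\equiv\beta,\qquad
m_3-m_0\equiv\alpha+\beta\pmod 2~.
$$
For $m\in M$ the vector $s:=\frac12(m_0+m_1+m_2+m_3)$ is integral. Define $m'$ by
$$
m_j'\,:=\,m_j-s\qquad(j=0,1,2,3)~.
$$
The differences are unchanged, so $m'\in M$. The half sum of $m'$ is $-s$, so
$m\mapsto m'$ is an involution of $M$. It preserves
$q(m):=\frac14\sum_j\tau[m_j]$, since
$$
\sum_j\tau[m_j-s]\,=\,\sum_j\tau[m_j]-2s\tau\,{}^t(2s)+4\tau[s]
\,=\,\sum_j\tau[m_j]~.
$$

Now replace $\Theta(z+2w)$ by the equal vector $\Theta(-z-2w)$ and multiply out
the four series \eqref{series}, using the index $m_0$ for this factor. The
quadruples which occur are those of $M$, each of them once. As
$m_1+m_2+m_3-m_0=-2m_0'$, we get
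$$
P_T\big(\Theta(z);\Theta(z+2w)\big)\,=\,
\sum_{m\in M}\ee\big(q(m)-2m_0'\,{}^tz-2m_0\,{}^tw\big)~.
$$
The substitution $m\mapsto m'$ interchanges $z$ and $w$ in this sum.
\end{proof}

\subsection{Remark}
The map $m\mapsto m'$ is the reflection in $m_0+m_1+m_2+m_3=0$. Like the
substitution in the usual proof of Riemann's formula, it does not preserve
$(\ZZ^g)^4$. That proof therefore needs an average over characteristics. No
average is needed here, because the index set of each single $P_T$ is preserved.

\section{Generalized Igusa equations}

\subsection{Definition}\label{igusa}
Following \cite{vG}, a homogeneous polynomial $R$ of degree $d\geq1$ in variables
$p_T$ is a generalized Igusa equation in dimension $g$ if $R(P(x))=0$ for all
$x\in\CC^{2^g}$. With $\nabla R:=(\partial R/\partial p_T)_T$, we put
$$
F_R(u,x)\,:=\,\nabla R(P(u))\cdot P(x)\,=\,
\sum_T\frac{\partial R}{\partial p_T}(P(u))\,P_T(x)~.
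$$
This polynomial has bidegree $(4(d-1),4)$ and it is Heisenberg invariant in $x$.

Differentiating $R(P(u+t\xi))=0$ at $t=0$ and using \eqref{polar}, we obtain
\begin{equation}\label{chain}
\nabla R(P(u))\cdot P(u;\xi)\,=\,0\qquad\mbox{for all }u,\xi\in\CC^{2^g}~.
\end{equation}

\subsection{Proposition}\label{inv}
(\cite[Proposition 3.4]{vG}) For each generalized Igusa equation $R$ in dimension
$g$, the polynomial $F_R$ vanishes on $\cK_g$, and $F_R(u,u)$ is identically
zero.

\begin{proof}
Proposition \ref{sym} with $w=0$ reads $P(\Theta(z))=P(\Theta(0);\Theta(2z))$.
Thus the first assertion is \eqref{chain} with $u=\Theta(0)$ and
$\xi=\Theta(2z)$. The second is \eqref{chain} with $\xi=u$.
\end{proof}

\section{Non-invariant quartic equations}

\subsection{Definition}\label{tilde}
We now pass to dimension $g+1$, while $P$ keeps its meaning in dimension $g$. We
split a vector $y\in\CC^{2^{g+1}}$ as $y=(y^0,y^1)$, where
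$y^k_\sigma:=y_{\sigma k}$ for $\sigma\in(\ZZ/2\ZZ)^g$. Put
$$
\tilde P(y)\,:=\,P(y^0)-P(y^1)~,\qquad
\tilde F_R(v,y)\,:=\,\nabla R(\tilde P(v))\cdot\tilde P(y)~.
$$
In \cite{vG} the components of $\tilde P$ are called $\tilde p_{T,\chi}$ and
$\tilde F_R$ is called $\tilde F_{R,\chi}$. The latter has bidegree
$(4(d-1),4)$.

The sign changes and the translations by $(\gamma,0)$ fix both $P(y^0)$ and
$P(y^1)$, whereas the translation by $(0,\ldots,0,1)$ exchanges them. So
$\tilde F_R$, as a quartic in $y$, transforms by a non-trivial character $\chi$
of the Heisenberg group. This character is $1$ on the sign changes and $(-1)^k$
on the translation by $(\gamma,k)$.

\subsection{Proposition}\label{noninv}
(\cite[Proposition 4.2]{vG}) For each generalized Igusa equation $R$ in dimension
$g$, the polynomial $\tilde F_R$ vanishes on $\cK_{g+1}$.

\begin{proof}
Fix $\tau\in\cH_{g+1}$, write $\Theta=(\Theta^0,\Theta^1)$ and let
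$b:=(0,\ldots,0,\frac14)$. Adding $2b$ to $z$ multiplies each term of
\eqref{series} by $-1$ to the power the last entry of $m$, hence
$$
\Theta(z+2b)\,=\,\big(\Theta^0(z),-\Theta^1(z)\big)~.
$$
Taking $z=-b$ and using that $\Theta$ is even, we see that $\Theta(b)=(u,0)$ for
some $u\in\CC^{2^g}$.

For the subgroup $T\times\{0\}$ of $(\ZZ/2\ZZ)^{g+1}$ one has, by definition,
$$
P_{T\times\{0\}}(y;\eta)\,=\,P_T(y^0;\eta^0)+P_T(y^1;\eta^1)~.
$$
Therefore Proposition \ref{sym}, for these subgroups and $w=b$, reads
\begin{equation}\label{twist}
\tilde P(\Theta(z))\,=\,P\big(u;\Theta^0(b+2z)\big)~.
\end{equation}
In particular $\tilde P(\Theta(0))=P(u;u)=P(u)$. Thus, by \eqref{chain},
$$
\tilde F_R(\Theta(0),\Theta(z))\,=\,
\nabla R(P(u))\cdot P\big(u;\Theta^0(b+2z)\big)\,=\,0~,
$$
as required.
\end{proof}

\subsection{Remark}
The cases $w=0$ and $w=b$ of Proposition \ref{sym} recover the two multiplication
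formulas quoted in \cite[Sections 2.4 and 4.1]{vG}. The identity $(*)$, which has
a separate derivation in the proof of \cite[Proposition 4.2]{vG}, is the value of
\eqref{twist} at $z=0$.

\section{The moduli space}

\subsection{Proposition}\label{moduli}
(\cite[Proposition 5.2]{vG}) For each generalized Igusa equation $R$ of degree
$d$ in dimension $g$, the polynomial $\tilde R(v):=R(\tilde P(v))$, which is
homogeneous of degree $4d$, is an equation for the moduli space in dimension
$g+1$.

\begin{proof}
For $\tau\in\cH_{g+1}$ and $u$ as in \eqref{twist} we have
$\tilde R(\Theta_\tau(0))=R(P(u))=0$.
\end{proof}

\subsection{Remark}
For every $g\geq2$ the three propositions give non-zero polynomials. There are
$2^g$ subgroups of order at most two and there is at least one of order four, so
the $P_T$ are algebraically dependent. Let $R$ be a non-zero generalized Igusa
equation of the least possible degree. Some partial derivative of $R$ is
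non-zero, and by minimality it remains so after substituting $P(u)$. No two of
the $P_T$ have a monomial in common, hence $F_R\neq0$. From
$$
\tilde R(u,tx)\,=\,R\big(P(u)-t^4P(x)\big)\,=\,-t^4F_R(u,x)+O(t^8)
$$
we get $\tilde R\neq0$. Euler's relation gives
$\tilde F_R(v,v)=d\,\tilde R(v)$, so $\tilde F_R\neq0$ as well.

\subsection{Example $g=2$}
Let $p_0$ correspond to the trivial subgroup, $p_1,p_2,p_3$ to the subgroups of
order two and $p_{12}$ to $(\ZZ/2\ZZ)^2$. Igusa's relation is
$$
R\,=\,p_{12}^4+(p_0^2-p_1^2-p_2^2-p_3^2)p_{12}^2
+p_1^2p_2^2+p_1^2p_3^2+p_2^2p_3^2-2p_0p_1p_2p_3~.
$$
It gives equations of bidegree $(12,4)$ for $\cK_2$ and $\cK_3$, and a relation
of degree $16$ among the eight second order theta constants in dimension three.
For the quartic relations found by computer when $g=3,4$, and for the modular
forms which the Schottky-Jung relations attach to the polynomials $\tilde R$, we
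refer to \cite[Sections 3.7, 3.8 and 6]{vG}.

\begin{thebibliography}{DPSM}

\bibitem[DPSM]{DPSM} F.\ Dalla Piazza, R.\ Salvati Manni,
{\it On the Coble quartic and Fourier-Jacobi expansion of theta relations},
arXiv:1304.7659.

\bibitem[FSM]{FSM} E.\ Freitag, R.\ Salvati Manni,
{\it Riemann Relations}, arXiv:2612.08658.

\bibitem[vG1]{vG88} B.\ van Geemen,
{\it Schottky-Jung relations and vectorbundles on hyperelliptic curves},
Math.\ Ann.\ {\bf 281} (1988), 431--449.

\bibitem[vG2]{vG} B.\ van Geemen,
{\it Some equations for the universal Kummer variety}, arXiv:1307.2463.

\bibitem[M]{M} D.\ Mumford,
{\it Tata Lectures on Theta I}, Progress in Math.\ 28, Birkh\"auser, 1983.

\bibitem[RSSS]{RSSS} Q.\ Ren, S.\ V Sam, G.\ Schrader, B.\ Sturmfels,
{\it The universal Kummer threefold}, arXiv:1208.1229.

\bibitem[WW]{WW} E.\ T.\ Whittaker, G.\ N.\ Watson,
{\it A Course of Modern Analysis}, fourth edition,
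Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
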